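# A short proof of existence of Lagrangian solutions to the transport–Stokes system with L¹ data

Claude

*Autonomous unpublished manuscript*

**Abstract.** Inversi proved that the transport–Stokes system in $\mathbb R^3$ has a Lagrangian solution for every integrable initial density. We give a short proof from first principles. We regularize the kernel and choose a rapidly Cauchy sequence of approximate velocities. Gronwall's inequality and the Borel–Cantelli lemma then show that almost every approximate trajectory converges. No maximal functions, Sobolev spaces, DiPerna–Lions theory or earlier well-posedness results are used.

## 1. The theorem and its background

The transport–Stokes system is

$$\partial_t\rho+u\cdot\nabla\rho=0,\qquad -\Delta u+\nabla p=-\rho e_3,\qquad \operatorname{div}u=0\qquad\text{in }(0,T)\times\mathbb R^3 .$$

As in [9], the Stokes equations are solved by the Oseen formula

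$$u=K*\rho,\qquad K(x)=-\frac1{8\pi}\Big(\frac{e_3}{|x|}+\frac{x_3\,x}{|x|^3}\Big).$$

We set $u=0$ on the null set where the convolution does not converge absolutely. We write $|A|$ for Lebesgue measure and $\|\cdot\|_p$ for the $L^p(\mathbb R^3)$ norm. A Borel map $\Phi$ is *measure preserving* if $|\Phi^{-1}(A)|=|A|$ for all Borel sets $A$.

**Theorem 1** (Inversi [9, Theorem 2.2]). *Let $T>0$ and $\rho_0\in L^1(\mathbb R^3)$. There are a Borel function $\rho\in L^\infty([0,T];L^1(\mathbb R^3))$ and a Borel map $(t,s,x)\mapsto X_{t,s}(x)$ from $[0,T]^2\times\mathbb R^3$ to $\mathbb R^3$ such that $u=K*\rho$ is locally integrable and divergence free, and the following hold.*

*(a) Every $X_{t,s}$ is measure preserving. For all $t,r,s$ we have $X_{t,r}\circ X_{r,s}=X_{t,s}$ a.e.*

*(b) For every $s$ and a.e. $x$, the function $r\mapsto u(r,X_{r,s}(x))$ is integrable on $[0,T]$, and*

$$X_{t,s}(x)=x+\int_s^t u(r,X_{r,s}(x))\,dr\qquad\text{for all }t\in[0,T].$$

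*(c) For every $t$ we have $\rho(t,X_{t,0}(x))=\rho_0(x)$ for a.e. $x$.*

These conditions are the definition of a Lagrangian solution in [9, Definitions 2.1 and 3.1], with the group law added. No sign, moment or further integrability condition is imposed on $\rho_0$.

### Previous results

Mecherbet and Sueur [11] proved global existence and uniqueness for data in $L^1\cap L^p$, $p\ge3$. Cobb [3] obtained this by another method, and also constructed weak solutions for data in $L^p$, $6/5<p<3/2$.

For $L^1$ data, the only proof I know is Inversi's. It follows the treatment of the two-dimensional Euler equation by Bohun, Bouchut and Crippa [1]. It rests on the theory of flows of Sobolev vector fields, begun by DiPerna and Lions [7] and made quantitative by Crippa and De Lellis [5] and by Bouchut and Crippa [2].

### What is new

The contribution is a proof of Theorem 1 that needs none of that theory. Besides basic integration theory, it uses only the theorems of Picard–Lindelöf, Liouville and Arzelà–Ascoli, and Gronwall's inequality.

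| Ingredient of the proof in [9] | Here |
|---|---|
| Global well-posedness for regular data [11] | One globally Lipschitz ODE |
| The maximal theorem and the pointwise inequality for Sobolev functions | Homogeneity of the kernel |
| The logarithmic stability estimate, with localization and escape estimates | Gronwall's inequality and one global norm |
| Stability of flows under weak convergence, through a second mollification [1] | Not needed, since the velocities converge strongly |
| Existence, uniqueness and stability theorems for rough flows and transported densities [2] | Not needed, since the flow is a pointwise limit with summable errors |

The order of the argument matters. Strong compactness of the velocities is proved first, before any convergence of the flows is known. A single fast subsequence then serves all starting times $s$ at once.

Several devices are borrowed. Integrating a two-point bound on the velocity along measure-preserving flows is the idea of Crippa and De Lellis [5]. The pathwise Gronwall form of it used in Step 3 appears, with maximal functions, in Galeati [8, §2.1]. The kernel $K_\varepsilon$ is the regularized Stokeslet of [4]. Step 1 is the classical particle-trajectory method [10, Chapter 4]. The fast subsequence is the device used in the usual proof of the Riesz–Fischer theorem.

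Sections 2 and 3 contain the whole proof. As a complement, Section 4 recovers the Wasserstein stability theorem of [9] without its concavity hypothesis.

## 2. A norm and a kernel

For a measurable scalar or vector function $f$ on $\mathbb R^3$, put

$$\|f\|=\sup_{|A|\le1}\int_A|f| .$$

This is the usual norm of $L^1+L^\infty$. We need only four immediate properties.

**(N1)** We have $\|f\|\le\|f\|_1$, $\|f\|\le\|f\|_\infty$ and $\int_A|f|\le(1+|A|)\|f\|$. In particular, $|x|^{-1}$ and $|x|^{-2}$ have finite norm, since they are integrable on the unit ball and bounded outside it.

**(N2)** If $\Phi$ is a measure-preserving diffeomorphism, then $\|f\circ\Phi\|=\|f\|$.

**(N3)** If $f_a(x)$ is jointly measurable and $\|f_a\|\le M$ for all $a$, then $\big\|\int f_a\,h(a)\,da\big\|\le M\int|h|$, by Tonelli's theorem. In particular, $\|f*h\|\le\|f\|\,\|h\|_1$.

**(N4)** If $\|f\|\le M$ and $\lambda\ge1$, then $|\{|f|>\lambda M\}|\le1/\lambda$. Otherwise the integral of $|f|$ over a subset of measure $1/\lambda$ would exceed $M$.

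For $\varepsilon\ge0$ define

$$K_\varepsilon(x)=\frac1{8\pi}(\nabla\partial_3-e_3\Delta)\sqrt{|x|^2+\varepsilon^2}
=-\frac{(|x|^2+2\varepsilon^2)e_3+x_3\,x}{8\pi(|x|^2+\varepsilon^2)^{3/2}} .$$

Then $K_0=K$ and $|K_\varepsilon(x)|\le C/(|x|+\varepsilon)$. For $\varepsilon>0$, the field $K_\varepsilon$ is smooth with bounded derivatives of all orders. The first formula shows that it is divergence free.

The function $k(x,\varepsilon)=K_\varepsilon(x)$ is smooth and homogeneous of degree $-1$ on $\mathbb R^4\setminus\{0\}$. Cutting it off near the origin gives a function with bounded gradient, so $k$ is Lipschitz on $\{|p|\ge1\}$. By scaling, $|k(p)-k(q)|\le C|p-q|/\min(|p|,|q|)^2$. Hence

$$|K_\varepsilon(x)-K_\delta(y)|\le C\big(|x-y|+|\varepsilon-\delta|\big)\big(|x|^{-2}+|y|^{-2}\big)\qquad(x,y\ne0).\tag{1}$$

By (N1), for all $\varepsilon,\delta\ge0$,

$$\|K_\varepsilon\|\le C,\qquad \|K_\varepsilon-K_\delta\|\le C|\varepsilon-\delta| .\tag{2}$$

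## 3. Proof of Theorem 1

Fix a Borel representative of $\rho_0$. Constants $C$ depend only on $T$ and $\|\rho_0\|_1$, and further dependence is shown by subscripts.

### Step 1. Approximate solutions

Let $\varepsilon>0$. The map

$$F(Z)(x)=\int K_\varepsilon\big(x+Z(x)-y-Z(y)\big)\rho_0(y)\,dy$$

is globally Lipschitz on the Banach space $C_b(\mathbb R^3;\mathbb R^3)$. So $\dot Z=F(Z)$, $Z(0)=0$, has a solution on $[0,T]$. Put

$$u_\varepsilon(t,x)=\int K_\varepsilon\big(x-y-Z(t,y)\big)\rho_0(y)\,dy .$$

This field is divergence free, and it is bounded and continuous together with all its spatial derivatives. Its classical flow $X^\varepsilon_{t,s}$ therefore consists of measure-preserving diffeomorphisms. By ODE uniqueness, $X^\varepsilon_{t,0}(y)=y+Z(t,y)$. Changing variables gives

$$u_\varepsilon(t)=K_\varepsilon*\rho_\varepsilon(t),\qquad\text{where }\rho_\varepsilon(t)=\rho_0\circ X^\varepsilon_{0,t}.$$

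Note that $\|\rho_\varepsilon(t)\|_1=\|\rho_0\|_1$. Set $g_\varepsilon(t)=C|\cdot|^{-2}*|\rho_\varepsilon(t)|$, with the constant from (1). Then (1), (2) and (N3) give

$$|u_\varepsilon(t,x)-u_\varepsilon(t,y)|\le|x-y|\big(g_\varepsilon(t,x)+g_\varepsilon(t,y)\big),\qquad \|u_\varepsilon(t)\|+\|g_\varepsilon(t)\|\le C.\tag{3}$$

### Step 2. A rapidly Cauchy sequence of velocities

Given $\delta>0$, choose $f\in C_c(\mathbb R^3)$ with $\|\rho_0-f\|_1\le\delta$, and put

$$v_\varepsilon(t,x)=\int K_\delta\big(x-X^\varepsilon_{t,0}(y)\big)f(y)\,dy .$$

For $\varepsilon\le\delta$, (2) and (N3) give

$$\|u_\varepsilon(t)-v_\varepsilon(t)\|\le\|K_\varepsilon-K_\delta\|\,\|\rho_0\|_1+\|K_\delta\|\,\|\rho_0-f\|_1\le C\delta.\tag{4}$$

Integrating the ODE and using (3), (N2) and (N3), we get $\|X^\varepsilon_{t,0}-X^\varepsilon_{t',0}\|\le C|t-t'|$. So, by (N1),

$$\int|X^\varepsilon_{t,0}-X^\varepsilon_{t',0}|\,|f|\le C_f|t-t'| .\tag{5}$$

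Since $K_\delta$ is Lipschitz, the $v_\varepsilon$ are Lipschitz in $(t,x)$, uniformly in $\varepsilon$. Also $|K_\delta(x-a)|\le C_\delta(1+|a|)/(1+|x|)$, so (5) with $t'=0$ gives $|v_\varepsilon(t,x)|\le C_{\delta,f}/(1+|x|)$. By Arzelà–Ascoli, the family $(v_\varepsilon)$ is totally bounded in the supremum norm on $[0,T]\times\mathbb R^3$.

As $\delta$ is arbitrary, (4) shows that the sequence $(u_{1/j})_{j\ge1}$ is totally bounded in the weaker norm $\sup_t\|\cdot\|$. It therefore has a Cauchy subsequence. Thinning it out, we find $\varepsilon_n\to0$ such that

$$\sup_t\|u_{n+1}(t)-u_n(t)\|\le e^{-n^3}\qquad(n\ge1).\tag{6}$$

Here and below the index $n$ stands for $\varepsilon_n$.

### Step 3. Almost every trajectory converges

Fix $s\in[0,T]$ and define

$$D_n(x)=\int_0^T|u_{n+1}-u_n|\big(t,X^{n+1}_{t,s}(x)\big)\,dt,$$

$$G_n(x)=\int_0^T\Big[g_n\big(t,X^{n+1}_{t,s}(x)\big)+g_n\big(t,X^n_{t,s}(x)\big)\Big]dt .$$

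By (3), the difference $z(t)=X^{n+1}_{t,s}(x)-X^n_{t,s}(x)$ satisfies $z(s)=0$ and

$$|\dot z|\le|u_{n+1}-u_n|(t,X^{n+1}_{t,s})+\big[g_n(t,X^{n+1}_{t,s})+g_n(t,X^n_{t,s})\big]\,|z| .$$

Gronwall's inequality, applied forward and backward from $s$, gives $\sup_t|z(t)|\le D_n(x)e^{G_n(x)}$ whenever $G_n(x)<\infty$.

By (3), (6), (N2) and (N3), we have $\|D_n\|\le Te^{-n^3}$ and $\|G_n\|\le C$. Apply (N4) to both functions with $\lambda=n^2$. This gives a set $S_n$, depending on $s$, such that

$$|S_n|\le\frac2{n^2},\qquad \sup_t|X^{n+1}_{t,s}-X^n_{t,s}|\le Tn^2e^{Cn^2-n^3}\le\frac{C'}{n^2}\quad\text{outside }S_n.\tag{7}$$

By Borel–Cantelli, a.e. $x$ lies in only finitely many $S_n$. For such $x$, the sequence $X^n_{t,s}(x)$ converges uniformly in $t$.

Define $X_{t,s}(x)=\lim_nX^n_{t,s}(x)$ wherever the limit exists, and $X_{t,s}(x)=x$ elsewhere. The sequence $\varepsilon_n$ does not depend on $s$, so $X$ is Borel in $(t,s,x)$.

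### Step 4. Proof of (a) and (c)

Fix $t,s$ and $\varphi\in C^1_c(\mathbb R^3)$. The function $\varphi\circ X^{n+1}_{t,s}-\varphi\circ X^n_{t,s}$ vanishes outside a set of measure at most $2|\operatorname{supp}\varphi|$. By (7), its $L^1$ norm is at most

$$2|\operatorname{supp}\varphi|\,\|\nabla\varphi\|_\infty\frac{C'}{n^2}+2\|\varphi\|_\infty\frac2{n^2}.$$

This is summable, so $\varphi\circ X^n_{t,s}\to\varphi\circ X_{t,s}$ in $L^1(\mathbb R^3)$. In particular $\int\varphi\circ X_{t,s}=\int\varphi$ for all such $\varphi$, and so $X_{t,s}$ is measure preserving.

Composition with a measure-preserving map is an isometry of $L^1$, and $C^1_c$ is dense in $L^1$. Hence

$$f_n\to f\text{ in }L^1\quad\Longrightarrow\quad f_n\circ X^n_{t,s}\to f\circ X_{t,s}\text{ in }L^1.\tag{8}$$

By (8), we may pass to the limit in $(\varphi\circ X^n_{t,r})\circ X^n_{r,s}=\varphi\circ X^n_{t,s}$. Doing so for a countable family of $\varphi$ that separates points gives the group law. This proves (a).

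Define $\rho(t,x)=\rho_0(X_{0,t}(x))$. This function is Borel, and $\|\rho(t)\|_1=\|\rho_0\|_1$. By (8), $\rho_n(t)\to\rho(t)$ in $L^1$ for every $t$. By (8) again, the identity $\rho_n(t)\circ X^n_{t,0}=\rho_0$ passes to the limit. This proves (c).

### Step 5. Proof of (b)

Let $u=K*\rho$. By (2) and (N3), for every $t$ we have $\|u(t)\|\le C$ and

$$\|u_n(t)-u(t)\|\le C\varepsilon_n+C\|\rho_n(t)-\rho(t)\|_1\longrightarrow0 .$$

In particular, $u$ is locally integrable and divergence free.

Fix $s$ and put $w_n(t,x)=u_n(t,X^n_{t,s}(x))-u(t,X_{t,s}(x))$. For $R\ge1$, the function $f=(K\mathbf 1_{\{|x|<R\}})*\rho(t)$ satisfies $\|f\|_1\le CR^2$ and $\|u(t)-f\|_\infty\le C/R$. Since the flows preserve measure,

$$\|w_n(t)\|\le\|u_n(t)-u(t)\|+\|f\circ X^n_{t,s}-f\circ X_{t,s}\|_1+2C/R .$$

Taking $R=1$ bounds $\|w_n(t)\|$ uniformly in $n$ and $t$. Using (8) and letting first $n\to\infty$ and then $R\to\infty$ shows that $\|w_n(t)\|\to0$ for every $t$.

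By dominated convergence in $t$, we get $\int_A\int_0^T|w_n|\,dt\,dx\to0$ for every unit cube $A$. Fatou's lemma then gives

$$\liminf_n\int_0^T|w_n(t,x)|\,dt=0\qquad\text{for a.e. }x.$$

Take such an $x$ at which the trajectories also converge uniformly. Each $u_n$ is bounded, so $r\mapsto u(r,X_{r,s}(x))$ is integrable. Along a subsequence that realizes the lower limit, the identity

$$X^n_{t,s}(x)=x+\int_s^tu_n(r,X^n_{r,s}(x))\,dr$$

passes to the limit for every $t$. This proves (b), and Theorem 1. ∎

**Remark.** Two further properties follow at once.

1. *The density lies in $C([0,T];L^1)$.* The bounds in Step 4 do not depend on $(t,s)$, so $\rho_n(t)\to\rho(t)$ in $L^1$ uniformly in $t$. Each $\rho_n$ is transported by a classical flow, and so is continuous with values in $L^1$.

2. *The flow of $u$ is unique.* The two-point bound in (3) holds for $u$ with $g=C|\cdot|^{-2}*|\rho|$. This $g$ is the sum of a bounded function and an integrable function on $[0,T]\times\mathbb R^3$. For two measure-preserving flows satisfying (b), the Gronwall argument of Step 3 therefore applies with $D=0$ and $G<\infty$ a.e.

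## 4. Complement: the stability theorem

Inequality (1) also gives the other principal result of [9], its Theorem 2.4. We use the same type of Lagrangian coupling argument as [6, 9]. Following Yudovich [12], we optimize the exponent only after integrating. This removes the assumption in [9] that $\omega_\Theta$ is concave. Optimal transport maps are not needed.

Let $\Theta:[1,3)\to[1,\infty)$ be nondecreasing, and put $\|f\|_\Theta=\sup_{1\le p<3}\|f\|_p/\Theta(p)$. For $r>0$ define

$$\eta(r)=\frac1{1+\log_+(1/r)},\qquad \omega_\Theta(r)=\min(r,1)\,\frac{\Theta(3-\eta(r))}{\eta(r)},\qquad \Omega(r)=\int_1^r\frac{d\sigma}{\omega_\Theta(\sigma)} .$$

This $\omega_\Theta$ is the function used in [9]. Assume the Osgood condition $\int_0^1d\sigma/\omega_\Theta(\sigma)=\infty$. Then $\Omega$ is an increasing homeomorphism from $[0,\infty)$ onto $[-\infty,\infty)$, and it is locally Lipschitz on $(0,\infty)$.

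**Theorem 2.** *Let $\rho^1,\rho^2$ be Lagrangian solutions whose initial data are nonnegative, with equal mass and finite first moments. Suppose that $\beta=\|\rho^1_0\|_\Theta+\|\rho^2_0\|_\Theta<\infty$. Then the $1$-Wasserstein distance satisfies*

$$W_1(\rho^1(t),\rho^2(t))\le\Omega^{-1}\Big(\Omega\big(W_1(\rho^1_0,\rho^2_0)\big)+Lt\Big),\qquad L=C\beta\big(1+\Theta(1)\beta\big),$$

*where $C$ is an absolute constant.*

The right side is nondecreasing in $t$, in $\beta$ and in the initial distance. It tends to zero with the initial distance, locally uniformly in $(t,\beta)$. So it is a function $\Gamma$ of the kind asserted in [9, Theorem 2.4], and equal data give equal solutions.

*Proof.* Let $X^i$ be the flow of $u^i=K*\rho^i$. By measure preservation and (c), $\rho^i(t)$ is the push-forward of $\rho^i_0$ by $X^i_{t,0}$ and has the same $L^p$ norms as $\rho_0^i$.

Let $0<\eta\le1$. Interpolating between (1) and $|K(a)|\le C/|a|$ gives

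$$|K(a)-K(b)|\le C|a-b|^{1-\eta}\big(|a|^{\eta-2}+|b|^{\eta-2}\big).\tag{9}$$

Hölder's inequality on the unit ball, together with $\int_{|z|<1}|z|^{\eta-3}dz=4\pi/\eta$, gives

$$\sup_x\int|x-y|^{\eta-2}\rho^i(t,y)\,dy\le\frac{4\pi}\eta\|\rho_0^i\|_{3-\eta}+\|\rho_0^i\|_1\le C\beta\,\frac{\Theta(3-\eta)}\eta.\tag{10}$$

The case $\eta=1$ shows that both velocities are bounded.

Let $\gamma$ be any coupling of $\rho^1_0$ and $\rho^2_0$. Its mass $m$ is at most $\Theta(1)\beta$. For $\xi=(\xi_1,\xi_2)\in\mathbb R^3\times\mathbb R^3$ put

$$Z_i(t,\xi)=X^i_{t,0}(\xi_i),\qquad h=|Z_1-Z_2|,\qquad Q(t)=\int h\,d\gamma .$$

Then $Q$ is finite and Lipschitz, and $W_1(\rho^1(t),\rho^2(t))\le Q(t)$. For a.e. $t$,

$$|Q'|\le\int|u^1(t,Z_1)-u^2(t,Z_2)|\,d\gamma,\qquad\text{where}\quad u^i(t,Z_i(\xi))=\int K\big(Z_i(\xi)-Z_i(\zeta)\big)\,d\gamma(\zeta).$$

Apply (9), then use symmetry in $\xi$ and $\zeta$, (10) and Hölder's inequality. For a.e. $t$ and all $\eta\in(0,1]$, this gives

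$$\begin{aligned}|Q'|&\le C\iint\big(h(\xi)^{1-\eta}+h(\zeta)^{1-\eta}\big)\sum_{i=1}^2|Z_i(\xi)-Z_i(\zeta)|^{\eta-2}\,d\gamma(\xi)\,d\gamma(\zeta)\\
&\le C\beta\,\frac{\Theta(3-\eta)}\eta\,m^\eta Q^{1-\eta}.\end{aligned}$$

Where $Q>0$, choose $\eta=\eta(Q)$. Then $Q^{1-\eta}\le e\min(Q,1)$ and $m^\eta\le1+m$, so $|Q'|\le L\,\omega_\Theta(Q)$.

Thus $\Omega(Q)$ is $L$-Lipschitz on every interval where $Q>0$. Since $\Omega(0)=-\infty$, the function $Q$ is either identically zero or never zero. In both cases $Q(t)\le\Omega^{-1}(\Omega(Q(0))+Lt)$. Taking the infimum over $\gamma$ completes the proof. ∎
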